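\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Cl}[1]{\mathcal{#1}}
\newcommand{\vst}[1]{\mathsf{#1}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Cup}{}\renewcommand{\Cup}{C^{\uparrow}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\begin{document}

\title[Eilenberg correspondence for compact algebras]{Eilenberg
correspondence for varieties of compact and Stone ordered algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Almeida and Kl\'ima proved an Eilenberg correspondence between
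  varieties of admissible languages and certain classes of stamps,
  namely those generated by stamps into Priestley algebras. Using
  real-valued languages, we remove the admissibility,
  zero-dimensionality and Priestley hypotheses. We then obtain a
  correspondence for varieties of algebras rather than of stamps, and
  determine how many variables it requires. For words, the extended
  varieties are exactly the intersections of the original ones.
  Fewer than $2^{\aleph_0}$ pseudo-inequalities always define a
  variety in the original sense, and this bound is optimal, which
  corrects the Birkhoff-type theorem accompanying the original
  correspondence. Finally, we characterize the lattices of languages
  that are ultimately defined by a single sequence of pairs of words.
  They include all countable lattices.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The algebraic classification of regular languages rests on three
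theorems. Varieties of languages correspond to pseudovarieties of
finite monoids \cite{Eil}, and pseudovarieties may be described
either ultimately, by a sequence of identities \cite{ES}, or by a set
of pseudoidentities \cite{Rei}. The first theorem has been adapted to
ordered monoids \cite{Pin}, to classes of homomorphisms, called
stamps \cite{PS}, to languages with values in a lattice \cite{IK},
and to finite algebras over a monad \cite{UACM}.

Several recognizers have been proposed for languages that are not
regular. Among them are typed monoids, for which there is an
Eilenberg-type theorem \cite{BKR}, compact automata \cite{Ste}, and
Stone spaces on which a dense monoid acts continuously
\cite{GGP,GPR}. Almeida and Kl\'ima introduced varieties of Stone
topological algebras of an arbitrary topological signature in
\cite{AK1}. In \cite{AK}, the work closest to ours, they consider a
category $\mathfrak{C}$ of topological algebras and stamps from its
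objects into ordered Stone topological algebras. A class of such
stamps closed under images, products and restrictions is a
\emph{prevariety}. It is a \emph{variety} if, in addition, each member
is an image of a member satisfying the Priestley condition. Their main
result \cite[Theorem~5.11]{AK} is a bijection between varieties of
stamps and varieties of admissible languages.

That theorem leaves out the other prevarieties, as well as
non-admissible languages and compact algebras of positive dimension.
Moreover, it classifies classes of homomorphisms and not classes of
algebras. We deal with all four points. After introducing real-valued
languages and their syntactic stamps (Sections~\ref{sec:cones}
and~\ref{sec:syntactic}), we extend the correspondence to all
prevarieties of stamps into ordered compact spaces
(Theorem~\ref{t:stamps}). We then classify the varieties of ordered
compact algebras, of ordered Stone algebras, of Priestley algebras
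and of unordered Stone algebras (Theorem~\ref{t:algebras}). In the last
two cases only ordinary languages are involved, and the one new
closure property is closure under pointwise limits of inverse
substitutions. For a countable signature, countably many variables
suffice. The number of variables we use is optimal for every discrete
signature that does not consist only of constants
(Theorem~\ref{t:optimal}); in particular, finite sets of variables are
never enough for such a signature.

The extension is needed for an equational theory. According to
\cite[Theorem~6.2]{AK}, the varieties of stamps are exactly the
classes defined by pseudo-inequalities. Varieties are indeed so
defined, which is the direction used in the applications in~\cite{AK},
but the converse fails: pseudo-inequalities define exactly the
prevarieties (Section~\ref{sec:Birkhoff}). In
Section~\ref{sec:automata} we measure the difference in the case of
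words. The converse holds for sets of fewer than
$\mathfrak{c}=2^{\aleph_0}$ pseudo-inequalities and fails at
$\mathfrak{c}$. There are $2^{\mathfrak{c}}$ prevarieties that
recognize only the two trivial languages, and the prevarieties are
precisely the intersections of varieties.

In Section~\ref{sec:sequences}, we turn to the criterion of
\cite[Theorem~7.4]{AK}, which separates a language from a countable
variety by a sequence of pairs of words depending on the language. We
show that one sequence serves for all languages, characterize the
lattices with this property, and find the exact cardinal at which the
original criterion stops being valid.

The tools of the first sections are classical. Describing an ordered
compact space by its order-preserving functions goes back to Nachbin
\cite{Nac} and underlies the duality in \cite{Abb};
Lemma~\ref{l:SW} is a form of the lattice Stone--Weierstrass theorem.
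The use of almost periodic functions to obtain joint continuity, and
of pointwise limits of translates, comes from the theory of semigroup
compactifications \cite{BJM}; see \cite{HK} for compactifications of
general algebras. The examples in Section~\ref{sec:automata} combine
Sturmian systems with the idea of Stralka's ordered Stone space that is
not Priestley \cite{Str}.

\section{Cones of real-valued languages}
\label{sec:cones}

We fix a topological signature $\Omega$, that is, a disjoint union of
spaces $\Omega_n$ $(n\ge0)$. A \emph{topological algebra} is a
nonempty space $T$ with continuous evaluation mappings
$\Omega_n\times T^n\to T$, written $(o,\mathbf{t})\mapsto
o_T(\mathbf{t})$. Its \emph{elementary translations} are the mappings
$t\mapsto o_T(t_1,\ldots,t_{i-1},t,t_{i+1},\ldots,t_n)$, and they
generate the monoid $M(T)$ of \emph{linear transformations}. If
$\psi:T\to T'$ is a homomorphism, then
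\begin{equation}
  \label{eq:push}
  \forall m\in M(T)\ \exists m'\in M(T')\quad \psi m=m'\psi,
\end{equation}
where juxtaposition denotes composition.

A \emph{real-valued language} of $T$ is a continuous function
$f:T\to[0,1]$. We identify the \emph{two-valued} ones, with values in
$\{0,1\}$, with the clopen subsets of~$T$, and we write $\{f>a\}$ for
$\{t:f(t)>a\}$. A \emph{cone} is a set of real-valued languages that
contains the constants and is closed under binary maxima and minima,
uniform limits, and $f\mapsto\theta f$ for every continuous
nondecreasing $\theta:[0,1]\to[0,1]$. For $0\le a<b\le1$, let
$\theta_{a,b}$ be the function of this kind which is $0$ on $[0,a]$,
is $1$ on $[b,1]$, and is affine in between. The cone generated by a
set $\Cl G$ is denoted $[\Cl G]$; note that
$[\Cl G]\psi\subseteq[\Cl G\psi]$ for every continuous $\psi$ with
values in $T$. The \emph{quotients} of $f$ are the functions $fm$ with
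$m\in M(T)$, and a set is \emph{M-closed} if it contains the quotients
of its members. Lattices of sets are always assumed to contain the
empty set and the whole space.

\begin{Lemma}
  \label{l:separation}
  A real-valued language $g$ belongs to a cone $\Cl F$ if and only if,
  whenever $0\le a<b\le1$, there are $f\in\Cl F$ and $0\le a'<b'\le1$
  such that $f\le a'$ on $\{g\le a\}$ and $f\ge b'$ on $\{g\ge b\}$.
\end{Lemma}

\begin{proof}
  For necessity take $f=g$. Conversely, given $n$, composing with
  functions $\theta_{a',b'}$ yields $f_1,\ldots,f_n\in\Cl F$ such that
  $f_i=0$ on $\{g\le(i-1)/n\}$ and $f_i=1$ on $\{g\ge i/n\}$. Then
  $\max_i\min(i/n,f_i)$ is within $1/n$ of~$g$.
\end{proof}

Compact spaces are assumed to be Hausdorff. An \emph{ordered compact
space} is a compact space $S$ with a closed partial order. It is
\emph{Stone} if it is zero-dimensional, and \emph{Priestley} if,
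whenever $x\not\le y$, some clopen upset contains $x$ but not~$y$. Let
$\Cup(S)$ be the set of continuous order-preserving functions
$S\to[0,1]$. A subset $\Cl H$ of $\Cup(S)$ \emph{determines the order}
if $x\not\le y$ implies $h(x)>h(y)$ for some $h\in\Cl H$. Nachbin's
theorem \cite{Nac} states that $\Cup(S)$ determines the order. For a
continuous mapping $\varphi:T\to S$, the set of \emph{recognized}
languages is
\[
  \Rec\varphi=\bigl\{h\varphi:h\in\Cup\bigl(\overline{\varphi(T)}\bigr)\bigr\}.
\]

\begin{Lemma}
  \label{l:SW}
  If $\Cl H\subseteq\Cup(S)$ determines the order, then
  $\Rec\varphi=[\Cl H\varphi]$. If, moreover, the members of $\Cl H$
  are two-valued, then for all $g\in\Rec\varphi$ and $0\le a<b\le1$
  the lattice generated by $\Cl H\varphi$ contains a set $L$ such that
  \begin{equation}
    \label{eq:between}
    \{g\ge b\}\subseteq L\subseteq\{g>a\}.
  \end{equation}
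\end{Lemma}

\begin{proof}
  We may assume that $\varphi(T)$ is dense. Then $h\mapsto h\varphi$
  is an isometry for the uniform metrics, so $\Rec\varphi$ is a cone,
  and it contains $\Cl H\varphi$. Let $g=h\varphi$ with $h\in\Cup(S)$,
  and put $P=\{h\ge b\}$ and $Q=\{h\le a\}$. For $x\in P$ and $y\in Q$
  we have $x\not\le y$. Hence some $h_{x,y}\in[\Cl H]$ equals $1$ near
  $x$ and $0$ near $y$; in the two-valued case it may be taken in
  $\Cl H$. As $Q$ is compact, a finite minimum $h_x$ of the $h_{x,y}$
  equals $1$ near $x$ and $0$ on $Q$. As $P$ is compact, a finite
  maximum of the $h_x$ equals $1$ on $P$ and $0$ on $Q$. Composing it
  with $\varphi$ gives the second assertion and, by
  Lemma~\ref{l:separation}, the first.
\end{proof}

\section{Syntactic stamps}
\label{sec:syntactic}

A \emph{stamp} over $T$ is a continuous mapping $\varphi:T\to S$ with
dense image into an ordered compact space such that, for each
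$m\in M(T)$, there is a continuous order-preserving $\bar m:S\to S$
with $\bar m\varphi=\varphi m$. For monoids, this is an ordered compact
version of the recognizers of \cite{GGP,GPR}. The stamp is
\emph{Stone} or \emph{Priestley} if $S$ is. It is \emph{algebraic} if
$S$ can be made an \emph{ordered compact algebra}, that is, a
topological algebra with order-preserving operations, so that
$\varphi$ is a homomorphism. The stamps of \cite{AK} are the algebraic
Stone stamps.

A stamp $\varphi'$ is an \emph{image} of $\varphi$ if
$\varphi'=\gamma\varphi$ with $\gamma$ continuous and
order-preserving. By density, $\gamma$ is unique and onto, and it is a
homomorphism if both stamps are algebraic. Stamps that are images of
each other are \emph{isomorphic}.

For an M-closed set $\Cl G$, put $\eta_{\Cl G}(t)=(g(t))_{g\in\Cl G}$
and let $S_{\Cl G}$ be the closure of $\eta_{\Cl G}(T)$ in
$[0,1]^{\Cl G}$, with the pointwise order and the coordinate functions
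$\pi_g$. Then $\eta_{\Cl G}:T\to S_{\Cl G}$ is a stamp, the
\emph{syntactic stamp} of~$\Cl G$, with $\bar m(x)=(x_{gm})_g$. By
Lemma~\ref{l:SW}, we have $\Rec\eta_{\Cl G}=[\Cl G]$.

\begin{Prop}
  \label{p:local}
  The sets $\Rec\varphi$, with $\varphi$ a stamp over $T$, are exactly
  the M-closed cones. A stamp $\varphi'$ is an image of $\varphi$ if
  and only if $\Rec\varphi'\subseteq\Rec\varphi$.
\end{Prop}

\begin{proof}
  The cone $\Rec\varphi$ is M-closed since $h\varphi m=h\bar
  m\varphi$, and each M-closed cone is recognized by its syntactic
  stamp. By Nachbin's theorem, $x\mapsto(h(x))_{h\in\Cup(S)}$ is a
  continuous order embedding, so $\varphi:T\to S$ is isomorphic to
  $\eta_{\Rec\varphi}$. Thus, if $\Rec\varphi'\subseteq\Rec\varphi$,
  a coordinate projection exhibits $\varphi'$ as an image of
  $\varphi$. The converse is clear.
\end{proof}

We next express the three properties of stamps in terms of languages.
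Call $f$ \emph{almost periodic} if each of its quotients $g$ satisfies
the following conditions, for every $n$ and for the uniform metrics:
\begin{itemize}
\item[(A1)] for $o\in\Omega_n$ and $1\le i\le n$, the functions
  $t\mapsto g(o_T(t_1,\ldots,t_{i-1},t,t_{i+1},\ldots,t_n))$, with the
  $t_j$ in $T$, form a totally bounded set;
\item[(A2)] the mapping $o\mapsto g\,o_T$ is continuous on $\Omega_n$.
\end{itemize}
A set $L\subseteq T$ is \emph{decided} by a cone $\Cl F$ if there are a
finite $\Cl E\subseteq\Cl F$ and $\delta>0$ such that
$\max_{e\in\Cl E}|e(s)-e(t)|\ge\delta$ whenever $s\in L$ and
$t\notin L$. The cone is \emph{zero-dimensional} if, for all
$g\in\Cl F$ and $0\le a<b\le1$, some decided set $L$
satisfies~\eqref{eq:between}. It is \emph{classical} if it is
generated by its two-valued members.

\begin{Prop}
  \label{p:types}
  Let $\Cl G$ be M-closed and $\Cl F=[\Cl G]$.
  \begin{enumerate}
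  \item The stamp $\eta_{\Cl G}$ is algebraic if and only if every
    member of $\Cl G$ is almost periodic.
  \item It is Stone if and only if $\Cl F$ is zero-dimensional.
  \item It is Priestley if and only if $\Cl F$ is classical. For an
    M-closed lattice $\Cl L$ of clopen sets, the two-valued members of
    $[\Cl L]$ are the members of~$\Cl L$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  (1) If $K$ is compact and $F:Y\times K\to[0,1]$ is continuous, then
  $y\mapsto F(y,\cdot)$ is continuous for the uniform metric. Suppose
  that $f=h\varphi$, where $\varphi$ is a continuous homomorphism into
  a compact algebra $S$ and $h$ is continuous. The quotients of $f$
  have the same form by~\eqref{eq:push}. Taking $(Y,K)=(S^{n-1},S)$
  gives (A1) and taking $(Y,K)=(\Omega_n,S^n)$ gives (A2). So $f$ is
  almost periodic, which proves necessity.

  Conversely, write $\eta=\eta_{\Cl G}$ and $S=S_{\Cl G}$, and fix
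  $g\in\Cl G$, $o\in\Omega_n$ and $\varepsilon>0$. There is a finite
  $\Cl E\subseteq\Cl G$ such that every function in the $n$ sets of
  (A1) is within $\varepsilon$ of a member of $\Cl E$. Changing one
  argument at a time, we get
  \[
    |g(o_T(\mathbf{s}))-g(o_T(\mathbf{t}))|
    \le\sum_{i=1}^n\Bigl(2\varepsilon+\max_{e\in\Cl E}|e(s_i)-e(t_i)|\Bigr).
  \]
  Hence $g\,o_T$ induces a uniformly continuous function on
  $\eta(T)^n$, which extends to a continuous function $F_{g,o}$ on
  $S^n$. By (A2) and density, $o\mapsto F_{g,o}$ is continuous for the
  uniform metric. Thus $o_S(\mathbf{x})=(F_{g,o}(\mathbf{x}))_g$ is
  jointly continuous in $(o,\mathbf{x})$. It takes values in $S$ by
  density, and $\eta$ is a homomorphism. When all arguments but one are
  fixed in $\eta(T)$, the operation $o_S$ is one of the mappings
  $\bar m$, so it preserves order in the remaining argument. As the
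  order is closed, the same holds for fixed arguments in $S$.

  (2) By Proposition~\ref{p:local} we may take $\Cl G=\Cl F$. If $L$ is
  decided, then the closures of $\eta(L)$ and $\eta(T\setminus L)$
  partition $S$, so $L$ is the preimage of a clopen set. Conversely,
  the preimage of a clopen set $U$ is decided, by compactness of
  $U\times(S\setminus U)$. If $S$ is Stone, some clopen set lies
  between $\{\pi_g\ge b\}$ and $\{\pi_g>a\}$, so $\Cl F$ is
  zero-dimensional. If $\Cl F$ is zero-dimensional and $x_g>y_g$,
  choose $y_g<a<b<x_g$ and a decided $L$ as in~\eqref{eq:between}. The
  corresponding clopen set contains $x$ but not $y$, so $S$ is Stone.

  (3) If $S_{\Cl G}$ is Priestley, apply Lemma~\ref{l:SW} to its clopen
  upsets. Conversely, the two-valued members of $\Cl F$ form an
  M-closed lattice $\Cl L$, and $S_{\Cl L}\subseteq\{0,1\}^{\Cl L}$ is
  Priestley. The last assertion is~\eqref{eq:between} with $a=0$ and
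  $b=1$.
\end{proof}

The \emph{admissible} subsets of $T$, in the sense of \cite{AK}, are
the preimages of clopen sets under continuous homomorphisms into Stone
topological algebras. By part~(1) and its proof, they are exactly the
two-valued almost periodic languages.

\section{The correspondence for prevarieties of stamps}
\label{sec:Eilenberg}

Let $\mathfrak{C}$ be a category of topological algebras whose
morphisms are continuous homomorphisms. All stamps in this section are
over its objects. The \emph{product} of stamps $\varphi_i$ over $T$ is
$t\mapsto(\varphi_i(t))_i$, and the \emph{restriction} of a stamp
$\varphi$ over $T'$ along $\psi\in\mathfrak{C}(T,T')$ is
$\varphi\psi$. In both cases the codomain is cut down to the closure
of the image. These are stamps, by~\eqref{eq:push} in the second case,
and Lemma~\ref{l:SW} gives
\begin{equation}
  \label{eq:rec}
  \Rec\prod_i\varphi_i=\Bigl[\bigcup_i\Rec\varphi_i\Bigr],
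  \qquad
  \Rec(\varphi\psi)=[(\Rec\varphi)\psi].
\end{equation}

A \emph{type} is the class $\vst K$ of stamps obtained by imposing
some, possibly none, of the conditions \emph{algebraic}, \emph{Stone}
and \emph{Priestley}. Each type is closed under products and
restrictions. A \emph{prevariety of type $\vst K$} is a subclass of
$\vst K$ closed under products (including the empty one), restrictions,
and those images that lie in~$\vst K$.

A \emph{variety of real-valued languages} $\Cl F$ assigns to each
object $T$ an M-closed cone $\Cl F(T)$ so that
$\Cl F(T')\psi\subseteq\Cl F(T)$ for all $\psi\in\mathfrak{C}(T,T')$.
It is \emph{of type $\vst K$} if its cones satisfy the corresponding
conditions, respectively to consist of almost periodic languages, to be
zero-dimensional, and to be classical. For any $\Cl F$, let
\[
  \Phi_{\vst K}(\Cl F)=\{(\varphi:T\to S)\in\vst K:\Rec\varphi\subseteq\Cl F(T)\}.
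\]
By~\eqref{eq:rec}, this is a prevariety of type $\vst K$. For a
prevariety $\vst V$, let $\Psi(\vst V)(T)$ be the union of the cones
recognized by its members over $T$.

\begin{Thm}
  \label{t:stamps}
  For every $\Omega$, $\mathfrak{C}$ and type $\vst K$, the mappings
  $\Phi_{\vst K}$ and $\Psi$ are mutually inverse order isomorphisms
  between the varieties of real-valued languages of type $\vst K$ and
  the prevarieties of stamps of type $\vst K$.
\end{Thm}

\begin{proof}
  Both mappings preserve inclusion. If $\Cl F$ is of type $\vst K$,
  then $\eta_{\Cl F(T)}$ belongs to $\Phi_{\vst K}(\Cl F)$ by
  Proposition~\ref{p:types}, so $\Psi\Phi_{\vst K}(\Cl F)=\Cl F$.

  Let $\vst V$ be a prevariety of type $\vst K$. By
  Proposition~\ref{p:local}, its members over $T$ form a set up to
  isomorphism. Their product $\xi_T$, the \emph{free stamp}, lies in
  $\vst V$ and has each of them as an image. So
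  $\Psi(\vst V)(T)=\Rec\xi_T$ is an M-closed cone, and it satisfies the
  conditions of type $\vst K$ by Proposition~\ref{p:types}. Closure of
  $\vst V$ under restrictions shows that $\Psi(\vst V)$ is a variety. A
  stamp in $\Phi_{\vst K}\Psi(\vst V)$ lies in $\vst K$ and is an image
  of some $\xi_T$, by Proposition~\ref{p:local}. Hence it belongs
  to~$\vst V$.
\end{proof}

For algebraic Stone stamps, the theorem classifies all prevarieties of
\cite{AK}. Such a prevariety is a variety in the sense of \cite{AK}
exactly when its free stamps are Priestley, that is, when its cones
are classical. By Proposition~\ref{p:types}(3), this special case is
\cite[Theorem~5.11]{AK}. From now on, \emph{variety of stamps} has this
meaning. As a case not covered by \cite{AK}, take for $\mathfrak{C}$
the finitely generated free monoids with all homomorphisms. The
Priestley type then accounts for all positive varieties of word
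languages, regular or not.

\section{The correspondence for varieties of algebras}
\label{sec:algebras}

In this section, $\vst K$ is one of the following classes of
algebras: all ordered compact algebras, the Stone ones, the Priestley
ones, or the Stone ones ordered by equality. A \emph{variety of
$\vst K$-algebras} is a subclass closed under arbitrary products,
closed subalgebras, and images in $\vst K$ under onto continuous
order-preserving homomorphisms. In the last case, these are the Stone
varieties of \cite{AK1}.

For a nonempty set $Y$, let $T_\Omega(Y)$ be the term algebra,
topologized so that each mapping from $Y$ into a topological algebra
extends uniquely to a continuous homomorphism
\cite[Section~2]{AK1}. For a discrete signature it is discrete. Its
continuous endomorphisms are the \emph{substitutions}. A set $\Cl G$ of
real-valued languages of $T_\Omega(Y)$ is \emph{limit-closed} if, for
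each $f\in\Cl G$, it contains the pointwise closure of
$\{f\sigma:\sigma\text{ a substitution}\}$.

For a variety $\vst V$, let $\Cl F_{\vst V}(Y)$ be the union of the
cones $\Rec\varphi$, over all continuous homomorphisms $\varphi$ from
$T_\Omega(Y)$ into members of $\vst V$. For a cone $\Cl F$ on
$T_\Omega(Y)$, let $\vst V(\Cl F)$ be the class of ordered compact
algebras $S$ such that $\Rec\varphi\subseteq\Cl F$ for every continuous
homomorphism $\varphi:T_\Omega(Y)\to S$.

\begin{Lemma}
  \label{l:free}
  There is an algebraic stamp $\xi:T_\Omega(Y)\to F$ with $F\in\vst V$
  and $\Cl F_{\vst V}(Y)=\Rec\xi$. The class $\vst V(\Cl F)$ is a
  variety of ordered compact algebras.
\end{Lemma}

\begin{proof}
  Take for $\xi$ the product of representatives of all algebraic stamps
  from $T_\Omega(Y)$ into members of $\vst V$. The class
  $\vst V(\Cl F)$ is plainly closed under closed subalgebras. It is
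  closed under products by Lemma~\ref{l:SW}, and under images because
  a homomorphism from $T_\Omega(Y)$ lifts along every onto homomorphism.
\end{proof}

\begin{Lemma}
  \label{l:limits}
  Let $\varphi:T_\Omega(Y)\to S$ be an algebraic stamp and
  $h\in\Cup(S)$. The pointwise closure of
  $\{h\varphi\sigma:\sigma\text{ a substitution}\}$ consists of the
  functions $h\psi$, where $\psi:T_\Omega(Y)\to S$ is a continuous
  homomorphism.
\end{Lemma}

\begin{proof}
  Identify the homomorphisms $\psi$ with the points of the compact
  space $S^Y$. Term operations are continuous, so $\psi\mapsto h\psi$
  is continuous for pointwise convergence. The homomorphisms
  $\varphi\sigma$ form the dense subset $\varphi(T_\Omega(Y))^Y$
  of~$S^Y$.
\end{proof}

Let $\kappa$ be the least infinite cardinal such that each $\Omega_n$
with $n\ge1$ has a dense subset of cardinality at most $\kappa$.

\begin{Lemma}
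  \label{l:small}
  Every ordered compact algebra $R$ embeds in a product of images of
  $R$, each of which has a dense subset of cardinality at most~$\kappa$.
\end{Lemma}

\begin{proof}
  For $h\in\Cup(R)$, let $\Cl G_h=\{hm:m\in M(R)\}$. Its members
  preserve order, and they are almost periodic by the proof of
  Proposition~\ref{p:types}(1). So $\eta_{\Cl G_h}:R\to S_{\Cl G_h}$ is
  an onto continuous order-preserving homomorphism. By Nachbin's
  theorem, these homomorphisms together embed $R$ in
  $\prod_hS_{\Cl G_h}$.

  Say that a set of functions is \emph{small} if it has a uniformly
  dense subset of cardinality at most $\kappa$. For a continuous
  $g:R\to[0,1]$, the quotients of $g$ by elementary translations form a
  countable union of continuous images, for the uniform metric, of
  spaces $\Omega_n\times R^{n-1}$. The image of each
  $\{o\}\times R^{n-1}$ is compact metric, hence separable. Letting $o$
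  range over a dense set, we see that these quotients form a small
  set. Since $g\mapsto gm$ does not increase distances, the quotients
  by elementary translations of the members of a small set again form a
  small set. By induction on the number of translations, $\Cl G_h$ is
  small.

  If $\Cl D$ is uniformly dense in $\Cl G_h$, then the projection
  $S_{\Cl G_h}\to[0,1]^{\Cl D}$ is injective, because
  $|\pi_g-\pi_{g'}|\le\sup|g-g'|$ on $S_{\Cl G_h}$. Hence $S_{\Cl G_h}$
  has weight, and therefore density, at most $\kappa$.
\end{proof}

\begin{Thm}
  \label{t:algebras}
  Let $|X|\ge\kappa$. The mapping $\vst V\mapsto\Cl F_{\vst V}(X)$ is an
  order isomorphism
  \begin{enumerate}
  \item from the varieties of ordered compact algebras onto the
    M-closed limit-closed cones of almost periodic languages of
    $T_\Omega(X)$;
  \item from the varieties of ordered Stone algebras onto those among
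    these cones that are zero-dimensional.
  \end{enumerate}
  Keeping only the two-valued languages, it is an order isomorphism
  \begin{enumerate}
  \setcounter{enumi}{2}
  \item from the varieties of Priestley algebras onto the M-closed
    limit-closed lattices of admissible subsets of $T_\Omega(X)$;
  \item from the Stone varieties onto those among these lattices that
    are Boolean algebras.
  \end{enumerate}
\end{Thm}

\begin{proof}
  For an M-closed lattice $\Cl L$, the order of $S_{\Cl L}$ is equality
  if and only if all its clopen sets are upsets, that is, if and only
  if $\Cl L$ is a Boolean algebra. Together with
  Proposition~\ref{p:types}, this shows that, in each of the four
  cases, the listed conditions on an M-closed cone or lattice $\Cl G$
  say that $\Cl G$ is limit-closed and that $\eta_{\Cl G}$ is an
  algebraic stamp into a member of~$\vst K$.

  Let $\vst V$ be a variety of $\vst K$-algebras, let
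  $\Cl F=\Cl F_{\vst V}(X)$, and let $\xi:T_\Omega(X)\to F$ be given by
  Lemma~\ref{l:free}. By Lemma~\ref{l:limits}, $\Cl F$ is limit-closed,
  and hence so is the set of its two-valued members, which generates
  $\Cl F$ in cases (3) and (4). Thus the mapping has the stated
  codomain. We claim that
  \begin{equation}
    \label{eq:recover}
    \vst V=\vst K\cap\vst V(\Cl F).
  \end{equation}
  The inclusion from left to right is clear. Let $R$ belong to the right
  side, and embed it in $\prod_{j\in J}R_j$ as in Lemma~\ref{l:small}.
  Each $R_j$ lies in $\vst V(\Cl F)$ by Lemma~\ref{l:free}. Mapping $X$
  onto a dense subset of $R_j$ yields an algebraic stamp, which is an
  image of $\xi$ by Proposition~\ref{p:local}. So there is an onto
  continuous order-preserving homomorphism $F^J\to\prod_jR_j$. The
  preimage of $R$ is a closed subalgebra of $F^J$, hence a member of
  $\vst V$, and it has $R$ as an image. As $R\in\vst K$, we get
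  $R\in\vst V$. This proves~\eqref{eq:recover}, from which it follows
  that the mapping is an order embedding.

  Finally, let $\Cl G$ be a cone or lattice as listed. By
  Lemma~\ref{l:limits}, we have $\pi_g\psi\in\Cl G$ for all
  $g\in\Cl G$ and all continuous homomorphisms
  $\psi:T_\Omega(X)\to S_{\Cl G}$. By Lemma~\ref{l:SW}, $S_{\Cl G}$
  belongs to the variety $\vst W=\vst K\cap\vst V([\Cl G])$. Since
  $\Rec\eta_{\Cl G}=[\Cl G]$, we obtain $\Cl F_{\vst W}(X)=[\Cl G]$. In
  cases (3) and (4), the two-valued members of this cone are those of
  $\Cl G$. So the mapping is onto.
\end{proof}

The set of variables cannot be made smaller, even if all smaller sets
are used simultaneously.

\begin{Thm}
  \label{t:optimal}
  Let $\Omega$ be discrete and $\Omega\ne\Omega_0$. For each of the four
  classes $\vst K$, there are distinct varieties $\vst V$ and $\vst W$
  of $\vst K$-algebras such that $\Cl F_{\vst V}(Y)=\Cl F_{\vst W}(Y)$
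  whenever $0<|Y|<\kappa$.
\end{Thm}

\begin{proof}
  Let $S=\kappa\cup\{\infty\}$ be the one-point compactification of the
  discrete space $\kappa$, ordered by equality. Constants are
  interpreted as $\infty$, and the other operations depend only on their
  first argument, as follows.

  If $\kappa=\aleph_0$, each of them acts by $n+1\mapsto n$,
  $0\mapsto\infty$ and $\infty\mapsto\infty$. We choose one such symbol
  $o$ and define unary terms by $w_0=x$ and $w_{n+1}=o(w_n,\ldots,w_n)$.
  If $\kappa$ is uncountable, we list the non-nullary symbols without
  repetition as $o_\alpha$ $(\alpha<\kappa)$, let $o_\alpha$ send
  $\alpha$ to $0$ and all other points to $\infty$, and put
  $w_\alpha=o_\alpha(x,\ldots,x)$. In both cases $S$ is a Stone
  topological algebra with the following properties:
  $w_\alpha(\alpha)=0$ and $w_\alpha(\infty)=\infty$; for each $s$, we
  have $w_\alpha(s)=\infty$ for all but finitely many $\alpha$; and each
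  subset of cardinality less than $\kappa$ lies in a closed subalgebra
  of cardinality less than $\kappa$.

  Let $\vst V$ be generated by $S$, and $\vst W\subseteq\vst V$ by these
  smaller subalgebras. For $|Y|<\kappa$, the last property shows that
  $S\in\vst V(\Cl F_{\vst W}(Y))$. By Lemma~\ref{l:free}, it follows that
  $\Cl F_{\vst V}(Y)=\Cl F_{\vst W}(Y)$.

  Consider the following property of a compact algebra $R$: there is
  $z\in R$ such that each neighborhood of $z$ contains $w_\alpha(R)$ for
  all but fewer than $\kappa$ indices $\alpha$. It passes to continuous
  homomorphic images. It passes to products, as $\kappa$ is infinite,
  and to closed subalgebras, as these must contain $z$. The generators
  of $\vst W$ have the property with $z=\infty$. But $S$ does not, since
  every $w_\alpha(S)$ contains both $0$ and $\infty$. Hence
  $S\notin\vst W$.
\end{proof}

\section{A Birkhoff-type theorem for prevarieties}
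\label{sec:Birkhoff}

We return to the setting of Section~\ref{sec:Eilenberg}. Let
$T\to\beta T$ be the universal continuous mapping of $T$ into a compact
space, and let $\hat\chi$ be the mapping on $\beta T$ induced by a
continuous mapping $\chi$ from $T$ into a compact space. A
\emph{pseudo-inequality} over an object $T$ is a pair $u\le v$ with
$u,v\in\beta T$. A stamp $\varphi$ over $U$ \emph{satisfies} it if
$\widehat{\varphi\psi}(u)\le\widehat{\varphi\psi}(v)$ for all
$\psi\in\mathfrak{C}(T,U)$. For algebraic Stone stamps, this depends
only on the images of $u$ and $v$ under the onto mapping from $\beta T$
to the largest Stone completion of $T$, and it is then the notion used
in~\cite{AK}.

For a class $\Sigma$ of pseudo-inequalities, let $\Cl F_\Sigma(U)$
consist of the real-valued languages $f$ of $U$ such that
$\widehat{fm\psi}(u)\le\widehat{fm\psi}(v)$ for all $m\in M(U)$, all
$u\le v$ in $\Sigma$ over an object $T$, and all
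$\psi\in\mathfrak{C}(T,U)$. These are M-closed cones and,
by~\eqref{eq:push}, they form a variety of real-valued languages. By
Nachbin's theorem, the class $\llbracket\Sigma\rrbracket_{\vst K}$ of
stamps in $\vst K$ satisfying $\Sigma$ is $\Phi_{\vst K}(\Cl F_\Sigma)$.

\begin{Thm}
  \label{t:Birkhoff}
  The classes $\llbracket\Sigma\rrbracket_{\vst K}$ are exactly the
  prevarieties of type~$\vst K$.
\end{Thm}

\begin{proof}
  We have just seen that they are prevarieties. For the converse we
  follow the proof of \cite[Theorem~6.2]{AK}. Given a prevariety
  $\vst V$ with free stamps $\xi_T$, let $\Sigma$ consist of all
  $u\le v$ such that $\hat\xi_T(u)\le\hat\xi_T(v)$. A restriction to $T$
  of a member of $\vst V$ is an image of $\xi_T$, so $\vst V$ satisfies
  $\Sigma$. If a stamp $\varphi\in\vst K$ over $T$ satisfies $\Sigma$,
  then, taking the identity for $\psi$, we see that $\hat\varphi$
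  factors through the quotient mapping $\hat\xi_T$ by a continuous
  order-preserving mapping. So $\varphi\in\vst V$.
\end{proof}

\section{Compact automata}
\label{sec:automata}

For the rest of the paper, $A$ is a finite nonempty alphabet. As in
\cite[Section~7]{AK}, we view $A^*$ as a unary algebra under right
multiplication by letters, and $\mathfrak{C}$ has $A^*$ as its only
object, with the left multiplications as morphisms. Every function
$A^*\to[0,1]$ is almost periodic, so every stamp is algebraic. A variety
of real-valued languages is now a cone closed under the two-sided
quotients $f_{x,y}(w)=f(xwy)$. The points of $\beta A^*$ are the
ultrafilters on $A^*$, and $\hat f(u)$ is the limit of $f$ along~$u$.

\begin{Prop}
  \label{p:few}
  If $|\Sigma|<\mathfrak{c}$, then $\Cl F_\Sigma$ is classical.
\end{Prop}

\begin{proof}
  Let $f\in\Cl F_\Sigma$, and let $E$ be the set of all numbers
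  $\hat f_{x,y}(u)$ with $x,y\in A^*$ and $u$ a side of a member of
  $\Sigma$. Then $|E|<\mathfrak{c}$. For $c\notin E$ and such $u$, the
  set $\{f_{x,y}>c\}$ belongs to $u$ if and only if
  $\hat f_{x,y}(u)>c$. Since $\hat f_{x,y}(u)\le\hat f_{x,y}(v)$ for
  $u\le v$ in $\Sigma$, it follows that $\{f>c\}\in\Cl F_\Sigma$. Every
  open interval contains such a number $c$. By Lemma~\ref{l:separation},
  $f$ lies in the cone generated by these sets.
\end{proof}

\begin{Prop}
  \label{p:intersections}
  Every variety $\Cl F$ of real-valued languages equals $\Cl F_\Sigma$
  for some $\Sigma$ with $|\Sigma|\le\mathfrak{c}$, and it is an
  intersection of classical varieties. If $\Cl F$ has a uniformly dense
  subset of cardinality less than $\mathfrak{c}$, then it is the
  intersection of two classical varieties.
\end{Prop}

\begin{proof}
  By Theorems~\ref{t:stamps} and~\ref{t:Birkhoff} for the class of all
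  stamps, $\Cl F=\Cl F_\Sigma=\bigcap_{\sigma\in\Sigma}\Cl F_{\{\sigma\}}$
  for some $\Sigma$. It suffices to keep one $\sigma$ for each of the at
  most $\mathfrak{c}$ functions outside $\Cl F$, and each
  $\Cl F_{\{\sigma\}}$ is classical by Proposition~\ref{p:few}.

  Let $\Cl D$ be uniformly dense in $\Cl F$ with
  $|\Cl D|<\mathfrak{c}$. We may assume that $\Cl D$ contains the
  constants $0$ and $1$ and is closed under maxima, minima, two-sided
  quotients, and composition with $\theta_{a,b}$ for rational $a<b$. For
  $0<c<1$, the sets $\{p>c\}$ with $p\in\Cl D$ form a lattice $\Cl L_c$
  closed under two-sided quotients, so $[\Cl L_c]$ is a classical
  variety. The set $\{\theta_{a,b}\,p>c\}$ lies between $\{p\ge b\}$ and
  $\{p>a\}$. Hence $\Cl D\subseteq[\Cl L_c]$ by
  Lemma~\ref{l:separation}, and so $\Cl F\subseteq[\Cl L_c]$.

  Choose $d\in(0,1)$ different from the fewer than $\mathfrak{c}$
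  numbers $\inf q(L)$ with $q\in\Cl D$ and
  $\emptyset\ne L\in\Cl L_{1/2}$. Let $g\in[\Cl L_{1/2}]\cap[\Cl L_d]$,
  let $0\le a<b\le1$, and put $e=(a+b)/2$. Two applications
  of~\eqref{eq:between} give $L\in\Cl L_{1/2}$ and $q\in\Cl D$ such that
  \[
    \{g\ge b\}\subseteq L\subseteq\{g\ge e\}\subseteq\{q>d\}\subseteq\{g>a\}.
  \]
  If $L$ is empty, the condition of Lemma~\ref{l:separation} holds with
  $f=0$. Otherwise $\inf q(L)>d$ by the choice of $d$, and it holds with
  $f=q$, $a'=d$ and $b'=\inf q(L)$. Hence $g\in\Cl F$.
\end{proof}

We do not know whether two classical varieties always suffice. The next
result shows that one does not. Write $\fr(t)$ for the fractional part
of $t$. Fix a set $B$ of $\mathfrak{c}$ irrational numbers such that
$B\cup\{1\}$ is linearly independent over $\mathbb{Q}$. For
$\Lambda\subseteq B$, let $\Cl G_\Lambda$ be the set of functions
\[
  w\mapsto\fr\bigl((|w|+k)\alpha\bigr)
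  \qquad(\alpha\in\Lambda,\ k\in\mathbb{N}).
\]
It is closed under two-sided quotients, so $[\Cl G_\Lambda]$ is a
variety.

\begin{Prop}
  \label{p:Sturm}
  The varieties $[\Cl G_\Lambda]$ are zero-dimensional and pairwise
  distinct. Their only two-valued members are $\emptyset$ and $A^*$.
\end{Prop}

\begin{proof}
  For $\alpha\in B$, consider the ordered compact space
  \[
    X_\alpha=\{x\in[0,1]^{\mathbb{N}}:x_k\equiv x_0+k\alpha\pmod1
    \text{ for all }k\}.
  \]
  For $t\in\mathbb{R}$, let $t^+=(\fr(t+k\alpha))_k$. At most one
  coordinate of $t^+$ is $0$; let $t^-$ be obtained by changing it to
  $1$, with $t^-=t^+$ if there is none. Then $X_\alpha$ consists of the
  points $t^\pm$, and
  \begin{equation}
    \label{eq:sides}
    t^+\le t^-,\qquad t^+=\lim_{s\downarrow t}s^+,\qquad
    t^-=\lim_{s\uparrow t}s^+.
  \end{equation}

  Each continuous function $x\mapsto x_k-x_0$ takes at most two values
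  on $X_\alpha$. If they all agree at $x$ and $y$, then $x_k-y_k$ does
  not depend on $k$. It must be $0$, as the coordinates of $x$ are dense
  in $[0,1]$ and those of $y$ lie in $[0,1]$. So $X_\alpha$ is Stone.

  Let $U$ be a clopen upset of $X_\alpha$, and let $r(t)$ be $1$ if
  $t^+\in U$ and $0$ otherwise. By~\eqref{eq:sides}, for each $t$ the
  function $r$ is constant on some interval $[t,t+\varepsilon)$, and it
  is constant and at least $r(t)$ on some interval $(t-\varepsilon,t)$.
  Thus $r$ is locally nonincreasing, hence nonincreasing on
  $\mathbb{R}$. Being periodic, it is constant. As the points $t^+$ are
  dense, $U$ is empty or equal to $X_\alpha$.

  By~\eqref{eq:sides}, each nonempty open subset of $X_\alpha$ contains
  $t^+$ for all $t$ in some open interval. Kronecker's density theorem
  therefore gives $S_{\Cl G_\Lambda}=\prod_{\alpha\in\Lambda}X_\alpha$,
  which is Stone. Membership in a clopen upset of this product depends
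  on finitely many coordinates and, by the preceding paragraph, is not
  affected by changing any one of them. So the only two-valued members
  of $[\Cl G_\Lambda]$ are constant. Finally, if
  $\Lambda\subsetneq\Lambda'$, then the projection between the two
  products is not injective, so $[\Cl G_\Lambda]\ne[\Cl G_{\Lambda'}]$ by
  Proposition~\ref{p:local}. Since $[\Cl G_\Lambda]=[\Cl G_{\Lambda'}]$
  implies that both equal $[\Cl G_{\Lambda\cup\Lambda'}]$, the varieties
  are pairwise distinct.
\end{proof}

We now state the outcome in the terminology of \cite{AK}.

\begin{Thm}
  \label{t:words}
  The following hold for Stone stamps over $A^*$.
  \begin{enumerate}
  \item The prevarieties are exactly the intersections of varieties.
  \item Every set of fewer than $\mathfrak{c}$ pseudo-inequalities
    defines a variety.
  \item There is a class which is the intersection of two varieties and
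    is defined by $\mathfrak{c}$ pseudo-inequalities, but is not a
    variety.
  \item There are $2^{\mathfrak{c}}$ prevarieties all of whose Priestley
    members are trivial.
  \end{enumerate}
\end{Thm}

\begin{proof}
  Let $\vst K$ be the class of Stone stamps. The mapping
  $\Phi_{\vst K}$ preserves intersections and sends classical varieties
  to varieties of stamps. So (1) and (2) follow from
  Theorem~\ref{t:stamps} and Propositions~\ref{p:intersections}
  and~\ref{p:few}. By Proposition~\ref{p:Sturm}, the prevarieties
  $\Phi_{\vst K}([\Cl G_\Lambda])$ are distinct and have only trivial
  Priestley members, which gives (4). For $\Lambda=\{\alpha\}$, the cone
  $[\Cl G_\Lambda]$ is not classical, and it has a countable uniformly
  dense subset because $X_\alpha$ is metrizable. Thus (3) follows from
  Proposition~\ref{p:intersections}.
\end{proof}

Classes defined by sets of conditions on individual stamps are closed
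under intersection. So, by (3), no change in the notion of
pseudo-inequality can characterize the varieties of stamps. By (1), the
prevarieties form the smallest extension of the family of varieties for
which such a characterization is possible.

\begin{Remark}
  Limit-closure in Theorem~\ref{t:algebras} is a real restriction. For
  $A=\{a,b,c\}$, let $L$ be the context-free language of the words $xcy$
  such that $x,y\in\{a,b\}^*$ and $y$ is a prefix of the reversal of
  $x$. The pointwise closure of its set of left quotients, which is its
  minimal compact automaton \cite{Ste}, contains the set of prefixes of
  each infinite word over $\{a,b\}$. By Lemma~\ref{l:limits}, every
  variety of algebras that recognizes $L$ recognizes uncountably many
  languages over $A$. Hence the countable variety $\mathbf{ICF}(A)$ of
  finite intersections of context-free languages does not come from a
  variety of algebras.
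\end{Remark}

\section{Defining classes of languages by sequences}
\label{sec:sequences}

In this section, languages are subsets of $A^*$, and $\Cl P(A^*)$
carries the product topology. A language $L$ \emph{respects} a pair
$(s,t)$ of words if $s\in L$ implies $t\in L$. A sequence of pairs
\emph{ultimately defines} the lattice of all languages that respect all
but finitely many of its terms.

\begin{Thm}
  \label{t:sequence}
  A lattice $\Cl L\subseteq\Cl P(A^*)$ is ultimately defined by a
  sequence if and only if it is the union of a chain
  $\Cl L_0\subseteq\Cl L_1\subseteq\cdots$ of closed sublattices of
  $\Cl P(A^*)$, each of which is open in the next. In particular, every
  countable lattice is ultimately defined by a sequence.
\end{Thm}

\begin{proof}
  Given a sequence, let $\Cl L_k$ consist of the languages respecting
  all its terms of index at least $k$. This is a chain as required.

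  Conversely, consider such a chain, and write $s\le_kt$ if every member
  of $\Cl L_k$ respects $(s,t)$. Being closed, $\Cl L_k$ is closed under
  arbitrary unions and intersections, so it consists of all
  $\le_k$-upsets. The compact set $\Cl L_{k+1}\setminus\Cl L_k$ is
  therefore covered by finitely many of the open sets
  $\{L:s\in L,\ t\notin L\}$ with $s\le_kt$. Hence there are nonempty
  finite sets $Z_0\subseteq Z_1\subseteq\cdots$ with union $A^*$ such
  that, for $E_k=\{(s,t)\in Z_k^2:s\le_kt\}$,
  \begin{equation}
    \label{eq:descent}
    \text{every member of $\Cl L_{k+1}$ that respects $E_k$ belongs to $\Cl L_k$.}
  \end{equation}
  List in any order the triples $(k,s,t)$ with $(s,t)\in E_k$, and drop
  their first components. As each $E_k$ is finite, this sequence
  ultimately defines the set of languages that respect $E_j$ for all
  large $j$.

  Each member of $\Cl L_k$ respects $E_j$ for all $j\ge k$. Conversely,
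  suppose that $L$ respects $E_j$ for all $j\ge k$. For $m\ge k$, let
  $L_m\in\Cl L_m$ be the $\le_m$-upset generated by $L\cap Z_m$. Since
  $L$ respects $E_m$, we have $L_m\cap Z_m=L\cap Z_m$. So $L_m$ respects
  $E_{m-1},\ldots,E_k$, and repeated use of~\eqref{eq:descent} gives
  $L_m\in\Cl L_k$. As $L_m$ converges to $L$ and $\Cl L_k$ is closed, we
  conclude that $L\in\Cl L_k$.

  A countable lattice is the union of a chain of finite sublattices,
  which gives the last assertion.
\end{proof}

\begin{Cor}
  \label{c:computable}
  If the relation $w\in K_i$ is decidable in $(i,w)$, then the lattice
  generated by $K_0,K_1,\ldots$ is ultimately defined by a computable
  sequence. This applies to $\mathbf{ICF}(A)$ and to the languages over
  $A$ in $\mathbf{P}$, or in $\mathbf{NP}$.
\end{Cor}

\begin{proof}
  Let $\Cl L_k$ be generated by $K_0,\ldots,K_{k-1}$. Let $Z_k$ consist
  of the first $k+1$ words in the shortlex order and of the least word
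  of each atom of the Boolean algebra generated by $K_0,\ldots,K_k$.
  Members of $\Cl L_{k+1}$ are unions of such atoms, and $s\le_kt$
  depends only on the atoms of $s$ and $t$, so~\eqref{eq:descent} holds.
  The set of triples $(k,s,t)$ with $(s,t)\in E_k$ is decidable, and it
  may be listed computably. For the examples, enumerate context-free
  grammars or polynomially clocked machines.
\end{proof}

Thus $\mathbf{ICF}(A)$ has a replacement property, of the kind used in
\cite[Section~8]{AK}, that is both necessary and sufficient for
membership. There is also a version for stamps, which needs no Priestley
condition. Say that a stamp $\varphi$ \emph{ultimately satisfies} a
sequence $(s_n,t_n)_n$ if $x\le y$ for every cluster point $(x,y)$ of
$(\varphi(s_n),\varphi(t_n))_n$.

\begin{Cor}
  Let $\vst V$ be a prevariety of Stone stamps whose free stamp
  $\xi:A^*\to S$ has metrizable codomain. Then $\vst V$ consists of the
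  Stone stamps that ultimately satisfy a single sequence.
\end{Cor}

\begin{proof}
  The preimages under $\xi$ of clopen sets form a countable Boolean
  algebra $\Cl B$. Interleave three sequences: one that ultimately
  defines $\Cl B$, the same one with its pairs reversed, and one whose
  image under $\xi$ has the order of $S$ as its set of cluster points.
  The third exists because $S$ is metrizable and $\xi(A^*)$ is dense.
  The cluster points of the images of the first two are diagonal. So
  $\xi$ ultimately satisfies the resulting sequence and, by compactness,
  so do its images.

  Let $\varphi$ be a Stone stamp that ultimately satisfies it. By
  antisymmetry, the image under $\varphi$ of the first sequence has only
  diagonal cluster points. Hence the preimage under $\varphi$ of each
  clopen set lies in $\Cl B$. By Stone duality, $\varphi=\gamma\xi$ with
  $\gamma$ continuous, and the third sequence shows that $\gamma$
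  preserves order.
\end{proof}

We finish with the case where the sequence may depend on the language.
Let $\Cl V(\Cl C)$ be the lattice generated by the two-sided quotients
of the members of a set $\Cl C$ of languages. Say that $\Cl C$
\emph{admits separation by sequences} if, for each
$L\notin\Cl V(\Cl C)$, there is a sequence in
$L\times(A^*\setminus L)$ almost all of whose terms are respected by any
given member of $\Cl V(\Cl C)$. By \cite[Theorem~7.4]{AK}, countable
sets have this property. Recall that $\mathfrak{p}$ is the least
cardinality of a family of subsets of $\mathbb{N}$ whose finite
intersections are infinite and such that no infinite set is almost
contained in all its members. One has
$\aleph_1\le\mathfrak{p}\le\mathfrak{c}$; see \cite{Bla}.

\begin{Thm}
  The least cardinality of a set of languages over $A$ that does not
  admit separation by sequences is $\mathfrak{p}$.
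\end{Thm}

\begin{proof}
  Let $|\Cl C|<\mathfrak{p}$ and $L\notin\Cl V(\Cl C)$. For
  $K\in\Cl V(\Cl C)$, let $R_K$ be the set of pairs in
  $L\times(A^*\setminus L)$ that $K$ respects. If finitely many sets
  $R_{K_i}$ had empty intersection, then $L$ would be an upset for the
  quasi-order defined by the $K_i$, and so would lie in the lattice they
  generate. Thus all finite intersections are nonempty. If one of them is
  finite, some pair lies in every $R_K$, and we take a constant sequence.
  Otherwise, as $|\Cl V(\Cl C)|<\mathfrak{p}$, some infinite subset of
  $L\times(A^*\setminus L)$ is almost contained in every $R_K$, and we
  enumerate it.

  Now let $(P_i)_{i<\mathfrak{p}}$ be a family as in the definition of
  $\mathfrak{p}$; we may assume that it contains the cofinite sets. Fix
  $a\in A$, and put
  \[
    L=\{a^{2^n}:n\in\mathbb{N}\},\qquad
    K_i=\{a^{2^n}:n\notin P_i\},\qquad
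    \Cl C=\{K_i:i<\mathfrak{p}\}.
  \]
  A quotient $x^{-1}K_iy^{-1}$ with $xy$ nonempty meets $L$ in a finite
  set. Each member of $\Cl V(\Cl C)$ other than $A^*$ lies in a finite
  union of quotients of the $K_i$, so it omits infinitely many words of
  $L$. Hence $L\notin\Cl V(\Cl C)$. Suppose that $(a^{2^{k_n}},t_n)_n$
  were a separating sequence for $L$. Since $t_n\notin K_i$, we would
  have $k_n\in P_i$ for each $i$ and almost all $n$. Then $k_n$ would
  tend to infinity, and $\{k_n:n\in\mathbb{N}\}$ would be an infinite set
  almost contained in every $P_i$, which is impossible.
\end{proof}

\end{document}
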